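\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}

\title{The Approximability of Network Pricing with Negative Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The leader of a Stackelberg network pricing game can sometimes earn much more if he may set negative prices. We determine how much of this profit can be found efficiently when the network is a path with $m$ edges and there are $\bar k$ followers. With non-negative prices this is the highway problem, which has a polynomial-time approximation scheme. With negative prices, we prove that the optimal profit is NP-hard to approximate within $(\log(m\bar k))^{1-\varepsilon}$. Charging the same price on every edge is therefore essentially the best efficient strategy. The same bound holds when every customer wants two items, which settles the approximability of pricing with loss leaders, a question of Balcan and Blum, up to the $\varepsilon$ in the exponent. For followers with arbitrary demands, we give an $O(\sqrt m\log m)$-approximation algorithm. We show that a factor $m^{1/3-\varepsilon}$ is NP-hard, and that the exponent $1/2$ is optimal if the Small Set Expansion Hypothesis holds and $\mathrm{NP}\not\subseteq\mathrm{BPP}$. Finally, we answer a question of Cristi and Schr\"oder by characterizing the set systems in which negative prices never help against a single follower: their polytope must avoid one kind of triangular face.
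\end{abstract}

\section{Introduction}

Consider a railway operator who fixes a fare for each segment of a line and charges every passenger the sum along her trip. A rebate on one segment can pay off, because it allows him to make some trips expensive while overlapping trips stay affordable. But the rebate is open to everybody, and some passengers may end up traveling at his expense. A rebate aimed at one group of passengers can thus rule out a rebate aimed at another, and the operator has to choose between them.

Stackelberg network pricing games, introduced by Labb\'e et al.~\cite{LMS98}, model this situation. A leader prices the edges he owns, and each follower then buys a cheapest path if she can afford it. A rebate is a negative price. Cristi and Schr\"oder~\cite{CS19} define the \emph{price of positivity} as the ratio between the optimal profits with and without negative prices. For $m$ priceable edges and $\bar k\le 2^m$ followers, they show that its worst-case value is $\Theta(\log(m\bar k))$, and that it can reach $m/2$ on a path.

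Two questions follow. The first is whether the leader can compute prices that collect this additional profit. Balcan and Blum~\cite{BB07} raised it for sellers of \emph{loss leaders}, that is, of items priced below cost. A logarithmic approximation is easy, and the known lower bounds are far from it. The second question, left open in~\cite{CS19}, is which structures make negative prices unnecessary. We give a nearly tight answer to the first question on paths, and an exact answer to the second for a single follower.

\subsection{Contribution}

Our main result, Theorem~\ref{thm:main}, concerns games on a path. For followers with unit demand, Theorem~\ref{thm:unit} shows that the optimal profit is NP-hard to approximate within $(\log(m\bar k))^{1-\varepsilon}$. A single positive price already achieves $O(\log(m\bar k))$, so in the worst case almost none of the gain from negative prices can be realized efficiently. The previous lower bounds were APX-hardness~\cite{ERRS09} and hardness for every constant factor under the Unique Games Conjecture~\cite{PW12}. The theorem extends to customers who want two items each. It also shows that it is NP-hard to tell whether the price of positivity is at most $8$ or almost logarithmic.

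We next allow demands, as in the model of Labb\'e et al. By the example of~\cite{CS19}, an algorithm that uses only non-negative prices cannot have a ratio below $m/2$. Theorem~\ref{thm:alg} gives an $O(\sqrt m\log m)$-approximation for any number of followers and any demands. It splits an optimal solution into $O(\sqrt m)$ monotone pieces and finds a substitute for the best piece by a minimum cut. Theorem~\ref{thm:demand} proves NP-hardness for the exponent $1/3$, and the matching exponent $1/2$ under the Small Set Expansion Hypothesis (SSEH)~\cite{RS10}. All lower bounds use followers with reservation value zero, who travel only for free or at the leader's expense.

Lastly, we consider one follower who chooses from an arbitrary set system. Theorem~\ref{thm:immune} shows that negative prices help for some fixed costs if and only if the polytope of the system has a triangular face whose vertices overlap like the three paths of the Braess graph.

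\subsection{Related literature}

For a single follower in a general network, Roch et al.~\cite{RSM05} gave a logarithmic approximation, Joret~\cite{Jo11} proved APX-hardness, and Briest et al.~\cite{BCKLN10} proved hardness within $2-\varepsilon$. Guruswami et al.~\cite{GHKKKM05}, Balcan et al.~\cite{BBM08} and Briest et al.~\cite{BHK12} analyzed single-price strategies. With unit demands, these earn an $\Omega(1/\log(m\bar k))$ fraction of the followers' total surplus, so the guarantee also holds against negative prices. With demands, the guarantee in~\cite{BHK12} is quadratic in $m$.

Pricing a path with non-negative prices is known as the highway problem~\cite{GHKKKM05}. Balcan and Blum~\cite{BB07} gave an $O(\log m)$-approximation, Elbassioni et al.~\cite{ERRS09} proved strong NP-hardness, and Grandoni and Rothvo\ss~\cite{GR16} gave a polynomial-time approximation scheme for unit demands.

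Balcan and Blum~\cite{BB07} and Balcan et al.~\cite{BBCH07} showed that loss leaders can increase the profit by a logarithmic factor. The latter paper distinguishes the \emph{discount model}, where a customer pays the sum of her prices, from the \emph{coupon model}, where a negative sum is rounded up to zero. Stackelberg pricing games follow the discount model, and so does this paper. Wu~\cite{Wu11} ruled out constant factors for bundles of three items under the Unique Games Conjecture. Popat and Wu~\cite{PW12} obtained a triply logarithmic bound for such bundles without that conjecture, and used the conjecture to rule out constant factors for paths and for bundles of two items.

Several of our tools are borrowed. Briest and Krysta~\cite{BK07} combined geometric budgets with derandomized graph products to reduce independent set to unit-demand pricing. Chalermsook et al.~\cite{CCKK12} obtained almost logarithmic hardness for non-negative prices and unrestricted bundles, under an assumption stronger than $\mathrm{P}\ne\mathrm{NP}$. Our first gadget is a variant of the gap examples in~\cite{BB07,BBCH07}, and our second is a two-dimensional relative of the path example in~\cite{CS19}. The minimum cut formulation for concave functions of differences is standard, see Ishikawa~\cite{Is03}.

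On the structural side, Cristi and Schr\"oder~\cite{CS19} proved that negative prices do not help against matroid followers, or against one follower in a series-parallel graph. For clutters they gave a necessary condition and a different sufficient condition, and they expected a simple characterization to exist.

\section{Model}

A \emph{Stackelberg pricing game} has a finite set $E$ of resources with fixed costs $c_e\in\RR$, a set $E_p\subseteq E$ of $m$ priceable resources, and followers $k=1,\dots,\bar k$. Follower $k$ has a strategy set $\cS^k\subseteq 2^E$, a reservation value $R^k\ge0$ and a positive integer demand $d^k$. For a vector $w$ we write $w(S)=\sum_{e\in S}w_e$.

The leader chooses $p\in\RR^{E_p}$. Follower $k$ buys a set $S\in\cS^k$ that minimizes $c(S)+p(S\cap E_p)$, provided that this cost is at most $R^k$. Ties are broken in favor of the leader, who receives $d^k\,p(S\cap E_p)$. The profit $\pi(p)$ is the sum of these payments. Let $\OPT$ and $\OPT_+$ be the suprema of $\pi$ over all prices and over non-negative prices. The price of positivity is $PoP=\OPT/\OPT_+$. The case of \emph{unit demands}, $d^k=1$ for all $k$, is the model of~\cite{CS19}.

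In a \emph{highway game}, $E=E_p$ is the edge set of the directed path on the nodes $0,1,\dots,m$, and all fixed costs are zero. The only strategy of follower $k$ is the subpath from $s^k$ to $t^k$, where $s^k<t^k$. Reservation values and demands are integers written in binary. We describe prices by a \emph{potential} $x\colon\{0,\dots,m\}\to\RR$, where edge $(v-1,v)$ has price $x(v)-x(v-1)$. Follower $k$ faces the \emph{fare} $y^k=x(t^k)-x(s^k)$ and \emph{travels} if $y^k\le R^k$. Hence
\[
\pi(x)=\sum_k d^k r^k(y^k),\qquad\text{where}\quad
r^k(y)=\begin{cases}y&\text{if }y\le R^k,\\0&\text{otherwise.}\end{cases}
\]
We write $[n]=\{1,\dots,n\}$ and $\log=\log_2$, and assume $m\ge2$. Let $R_{\max}=\max_kR^k$ and $X=m(R_{\max}+1)$.

\begin{lemma}\label{lem:int}
Every highway game has an optimal potential with values in $\{0,1,\dots,X\}$.
\end{lemma}
\begin{proof}
Given $x$, let $x'(v)=\lfloor x(v)+\theta\rfloor$ with $\theta$ uniform in $[0,1)$. A fare $y$ becomes $\lfloor y\rfloor$ or $\lceil y\rceil$, with expectation $y$. A follower who traveled still travels, and any other follower faces a non-negative fare. So some integral potential earns at least $\pi(x)$. Integral potentials have integral profits that are bounded from above, so one of them is optimal.

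If two consecutive values in its sorted range differ by more than $R_{\max}+1$, shift all values above this gap down until the gap is $R_{\max}+1$. Followers who cross the gap upwards still do not travel, those who cross it downwards pay more, and the others are unaffected. Finally, translate the minimum to $0$.
\end{proof}

\section{Approximating the Optimal Profit}

This section proves our main result.

\begin{theorem}\label{thm:main}
Let $\varepsilon>0$, and consider the problem of maximizing the profit in a highway game when negative prices are allowed.
\begin{enumerate}[(i)]
\item With unit demands, the problem has a polynomial-time $O(\log(m\bar k))$-approximation, and it is NP-hard to approximate within $(\log(m\bar k))^{1-\varepsilon}$.
\item With arbitrary demands, the problem has a polynomial-time $O(\sqrt m\log m)$-approximation, and it is NP-hard to approximate within $m^{1/3-\varepsilon}$. If SSEH holds and $\mathrm{NP}\not\subseteq\mathrm{BPP}$, it has no polynomial-time $m^{1/2-\varepsilon}$-approximation.
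\end{enumerate}
\end{theorem}

The upper bound in (i) is the known single-price guarantee~\cite{GHKKKM05,BHK12}. Before proving the other statements, we show in a small example how two rebates can exclude each other.

\begin{example}\label{ex:two}
Take a path $u_1,u_2,v_1,v_2$ and three followers with trips $(u_1,v_1)$, $(u_2,v_2)$, $(u_1,v_2)$ and reservation values $1,1,3$. The prices $(2,-1,2)$ earn the full surplus of $5$. If the middle price is non-negative, then the third fare is at most the sum of the other two, and the profit is at most $4$. So a profit above $4$ requires $x(v_1)<x(u_2)$.

Now place two copies on one path, in the order $u_1,u_2,u_1',u_2',v_1,v_2,v_1',v_2'$. Add many followers with reservation value $0$ for the trips $(u_2,v_1')$ and $(u_2',v_1)$. To avoid paying them, the leader must ensure $x(u_2)\le x(v_1')$ and $x(u_2')\le x(v_1)$. If both copies earned more than $4$, we would have
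\[
x(v_1)<x(u_2)\le x(v_1')<x(u_2')\le x(v_1),
\]
which is impossible. The copies behave like adjacent vertices in an independent set problem.
\end{example}

The proof of Theorem~\ref{thm:main} consists of three theorems: the algorithm, the lower bound for unit demands, and the lower bounds for arbitrary demands.

\subsection{The upper bound}

\begin{theorem}\label{thm:alg}
There is a deterministic polynomial-time $O(\sqrt m\log m)$-approximation algorithm for highway games with arbitrary demands.
\end{theorem}

We first record a crude estimate that will control the errors. Pricing one edge between $s$ and $t$ at $\tau>0$, and all other edges at $0$, shows that
\begin{equation}\label{eq:pair}
\tau\cdot\sum\{d^k:(s^k,t^k)=(s,t),\ R^k\ge\tau\}\le\OPT .
\end{equation}
There are at most $m^2$ pairs $(s,t)$. So under any potential the positive payments add up to at most $m^2\OPT$, and
\begin{equation}\label{eq:abs}
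\sum_k d^k|r^k(y^k)|\le 2m^2\OPT\qquad\text{whenever }\pi(x)\ge0.
\end{equation}

Call a potential $x$ \emph{graded} if its values lie in $\{0,\dots,X\}$ and
\[
|x(u)-x(v)|\ge\max\{x(u),x(v)\}/m\qquad\text{whenever }x(u)\ne x(v).
\]
The \emph{mirror image} of a game replaces each trip $(s,t)$ by $(m-t,m-s)$. For any constant $C$, the potential $v\mapsto C-x(m-v)$ gives the same fares in the mirror image as $x$ gives in the original game. The two games are therefore equivalent.

\begin{lemma}\label{lem:graded}
The game or its mirror image has a graded potential with profit at least $\OPT/(2\sqrt m)$.
\end{lemma}
\begin{proof}
We may assume $\OPT>0$. Let $x$ be as in Lemma~\ref{lem:int}, with distinct values $z_0<\dots<z_\ell$, where $1\le\ell\le m$. Let $g_i=z_i-z_{i-1}$. By the Erd\H{o}s--Szekeres theorem~\cite{ES35}, a sequence of length $\ell$ has a monotone subsequence of length at least $\sqrt\ell$. Since $2\sqrt{\ell-\sqrt\ell}\le2\sqrt\ell-1$, induction gives a partition of $[\ell]$ into at most $2\sqrt\ell$ classes on each of which $(g_i)$ is monotone. For each class $I$, define
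\[
x_I(v)=\sum_{i\in I:\ z_i\le x(v)}g_i .
\]
Then $x=z_0+\sum_Ix_I$. Each fare $y$ under $x$ is the sum of the fares $y_I$ under the potentials $x_I$, and each $y_I$ lies between $0$ and $y$. If $y\le R^k$, then every $y_I\le R^k$, and so $\sum_Ir^k(y_I)=r^k(y)$. If $y>R^k$, then $\sum_Ir^k(y_I)\ge0=r^k(y)$. Hence some class satisfies $\pi(x_I)\ge\OPT/(2\sqrt m)$.

Suppose that $(g_i)$ is non-decreasing on $I$. If $x_I(u)<x_I(v)$, then the difference includes the largest of the at most $m$ summands of $x_I(v)$. So $x_I$ is graded. If $(g_i)$ is non-increasing on $I$, the same argument applies to $C-x_I$ with $C=\sum_{i\in I}g_i$, and gives a graded potential for the mirror image.
\end{proof}

Under a graded potential, a non-zero fare is never much smaller than the potential of the sink. We can therefore replace the event that a follower is priced out by a condition on her sink alone. Set
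\[
\gamma=\frac1{20m^3},\qquad \eta=\frac{\gamma}{4m^2},\qquad \Lambda=\frac2\eta,\qquad \theta_0=\frac\gamma\Lambda=\frac1{3200\,m^8},
\]
and let $\Gamma$ consist of $0$ and the numbers $(1+\eta)^i$ for $i=0,\dots,\lceil\log_{1+\eta}X\rceil+m$. Define the surrogate profit
\[
\Phi(x)=\sum_kd^k\varphi^k(x),\qquad
\varphi^k(x)=\min\{y^k,R^k\}-R^k\cdot\mathbf 1[x(t^k)>\Lambda R^k].
\]
We say that follower $k$ is \emph{penalized} if $x(t^k)>\Lambda R^k$. The next three lemmas show that $\Phi$ can be maximized, that its maximum is large, and that it can be turned into real profit.

\begin{lemma}\label{lem:cut}
A maximizer of $\Phi$ among the potentials with values in $\Gamma$ can be found in polynomial time.
\end{lemma}
\begin{proof}
The set $\Gamma=\{\lambda_0<\lambda_1<\cdots\}$ has polynomially many elements, each of polynomial bit length. Encode $x$ by the binary variables $\xi_{v,i}=\mathbf 1[x(v)\ge\lambda_i]$ for $i\geq1$, subject to $\xi_{v,i+1}\le\xi_{v,i}$. The penalties are linear in $\xi$. With $\psi(y)=\min\{y,R^k\}$, the term $\psi(x(t^k)-x(s^k))$ is quadratic in $\xi$, and the coefficient of $\xi_{s^k,i}\,\xi_{t^k,j}$ is
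\[
\psi(\lambda_j-\lambda_i)+\psi(\lambda_{j-1}-\lambda_{i-1})-\psi(\lambda_j-\lambda_{i-1})-\psi(\lambda_{j-1}-\lambda_i).
\]
This is non-negative because $\psi$ is concave. We may thus replace each product by a new binary variable that is bounded from above by both factors. The result is a maximum-weight closure problem, which is solved by one minimum cut~\cite{Pi76}.
\end{proof}

\begin{lemma}\label{lem:relax}
If $x$ is graded and $\pi(x)\ge0$, then some potential $x'$ with values in $\Gamma$ satisfies $\Phi(x')\ge\pi(x)-4\gamma m^2\OPT$.
\end{lemma}
\begin{proof}
Let $x'(v)=0$ if $x(v)=0$, and otherwise let $x'(v)=(1+\eta)^{\lceil\log_{1+\eta}x(v)\rceil+v}$. The term $v$ in the exponent breaks ties in the direction of travel. Since $(1+\eta)^{m+1}\le e^{\gamma/(2m)}\le1+\gamma/m$, we have $x\le x'\le(1+\gamma/m)x$.

Fix a follower, omit her superscript, and let $y$ and $y'$ be her fares under $x$ and $x'$. If $y\ne0$, then, because $x$ is graded,
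\[
|y'-y|\le\gamma|y|\qquad\text{and}\qquad x'(t)\le2m|y|.
\]
We claim that $\varphi(x')\ge r(y)-2\gamma|r(y)|$.

First, let $y<0$. Then $\min\{y',R\}=y'\ge y-\gamma|y|$. If she is penalized under $x'$, the penalty is $R<x'(t)/\Lambda\le m\eta|y|\le\gamma|y|$.

Second, let $0<y\le R$. Then $x'(t)\le2mR\le\Lambda R$, so she is not penalized, and $\varphi(x')=\min\{y',R\}\ge(1-\gamma)y$.

Third, let $y=0$ or $y>R$, so that $r(y)=0$. From $x(s)\le x(t)$ and $s<t$ we get $x'(s)\le x'(t)/(1+\eta)$, and hence $y'\ge x'(t)/\Lambda\ge0$. If she is penalized, then $y'>R$ and $\varphi(x')=0$. Otherwise $\varphi(x')=\min\{y',R\}\ge0$.

This proves the claim. Summing over the followers and using~\eqref{eq:abs} gives the lemma.
\end{proof}

\begin{lemma}\label{lem:scale}
Every potential $x\ge0$ satisfies
\[
\int_{\theta_0}^1\pi(\theta x)\,\frac{d\theta}\theta\ \ge\ \Phi(x)-\gamma m^2\OPT .
\]
\end{lemma}
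\begin{proof}
Per unit of demand, a follower with fare $y$ under $x$ contributes $J=\int_{\theta_0}^1y\,\mathbf 1[\theta y\le R]\,d\theta$. If $y\le0$, then $J=(1-\theta_0)y\ge y\ge\varphi(x)$. If $y>0$, then $J=\max\{0,\min\{y,R\}-\theta_0y\}$. In this case a penalized follower has $J\ge0\ge\varphi(x)$.

Each remaining follower satisfies $J\ge\varphi(x)-\theta_0y$ and $R\ge x(t)/\Lambda\ge y/\Lambda>0$. By~\eqref{eq:pair} with $\tau=y/\Lambda$, the errors $d^k\theta_0y$ of those with a given trip $(s,t)$ add up to at most $\theta_0\Lambda\OPT=\gamma\OPT$. There are at most $m^2$ trips.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Compute a maximizer $x$ of $\Phi$ by Lemma~\ref{lem:cut}, and then find the $\theta\in[0,1]$ that maximizes $\pi(\theta x)$. It suffices to try $0$, $1$ and the numbers $R^k/y^k$ that lie in $(0,1)$, because on each interval $(\theta',\theta'']$ between consecutive candidates the profit is proportional to $\theta$. Do the same for the mirror image and return the better solution. By Lemmas~\ref{lem:graded}, \ref{lem:relax} and~\ref{lem:scale}, its profit is at least
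\[
\frac{1}{\ln(1/\theta_0)}\Big(\frac{1}{2\sqrt m}-5\gamma m^2\Big)\OPT\ \ge\ \frac{\OPT}{4\sqrt m\,\ln(3200\,m^8)} .\qedhere
\]
\end{proof}

\subsection{The lower bound for unit demands}

We first turn Example~\ref{ex:two} into a general reduction. A \emph{guarded game} is a highway game together with a set of \emph{guards}, which are pairs of nodes $(s,t)$ with $s<t$. A potential is \emph{feasible} if $x(s)\le x(t)$ for every guard.

\begin{lemma}\label{lem:guard}
In a guarded game, replace every guard by a follower with the same trip, reservation value $0$ and demand $D=1+\sum_kd^kR^k$. The optimal profit of the resulting highway game equals the maximum profit of a feasible potential in the guarded game.
\end{lemma}
\begin{proof}
Under a feasible potential the new followers pay nothing. Under an infeasible integral potential one of them receives at least $D$, so the profit is negative. The optimal potential of Lemma~\ref{lem:int} is therefore feasible.
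\end{proof}

From now on, $\OPT$ of a guarded game denotes this common value. A \emph{market} is a guarded game whose path consists of a block $U$ followed by a block $V$, in which every follower goes from $U$ to $V$ and every guard lies within one block. A potential is \emph{centered} if $\max_Ux\le\min_Vx$. We speak of a \emph{$(\Sigma,\sigma)$-market} if the following two conditions hold.
\begin{enumerate}[(a)]
\item Some feasible potential earns the total surplus $\Sigma=\sum_kd^kR^k$.
\item Every feasible centered potential earns at most $\sigma$.
\end{enumerate}

Given a market and a graph $G$ on the vertex set $[n]$, we define their \emph{composition}. Take a copy $(U_w,V_w)$ of the market for every vertex $w$, and arrange the blocks on one path in the order $U_1,\dots,U_n,V_1,\dots,V_n$. For every ordered pair $(w,w')$ of adjacent vertices, add all pairs in $U_w\times V_{w'}$ as guards. Let $\alpha(G)$ be the independence number of $G$.

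\begin{lemma}\label{lem:comp}
The composition of a $(\Sigma,\sigma)$-market with $G$ satisfies
\[
\alpha(G)\,\Sigma\le\OPT\le\alpha(G)\,\Sigma+n\sigma .
\]
\end{lemma}
\begin{proof}
Let $x^\circ$ be the potential from (a) and let $I$ be a maximum independent set. Use $x^\circ$ on every copy $w\in I$. For $w\notin I$, use the constant $\min x^\circ$ on $U_w$ and the constant $\max x^\circ$ on $V_w$. Every guard between two copies has an endpoint in a copy outside $I$, so this potential is feasible. The copies in $I$ earn $\Sigma$ each, and all other fares are non-negative.

Conversely, let $x$ be feasible. If two adjacent copies $w,w'$ were both not centered, then
\[
\min_{V_w}x<\max_{U_w}x\le\min_{V_{w'}}x<\max_{U_{w'}}x\le\min_{V_w}x,
\]
a contradiction. So at most $\alpha(G)$ copies are not centered. These earn at most $\Sigma$ each, and the others earn at most $\sigma$ each.
\end{proof}

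It remains to choose the market and the graph.

\begin{lemma}\label{lem:dyadic}
Let $h\ge1$ and $L=2^h$. There is an $(hL^2,6L^2)$-market with $3L$ nodes, no guards, and total demand at most $L^2$.
\end{lemma}
\begin{proof}
Let $U=\{u_1,\dots,u_L\}$ and $V=\{v_1,\dots,v_{2L}\}$. For $a\in[L]$ and $i\in[h]$, create a follower with trip $(u_a,v_{a+2^i})$, reservation value $2^i$ and demand $L/2^i$. The potential $x(u_a)=a$, $x(v_b)=b$ earns the total surplus $hL^2$.

Now let $x$ be centered, and choose $z$ with $\max_Ux\le z\le\min_Vx$. Each fare is the sum of the distances $|x(\cdot)-z|$ of its two endpoints. Charge each of these two parts of a payment to its endpoint. Consider a node at distance $\delta$. It has at most one follower for each $i$, and she travels only if $2^i\ge\delta$. So the node is charged at most $\sum_{i:2^i\ge\delta}\delta L/2^i\le2L$. There are $3L$ nodes.
\end{proof}

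For the graph we use two published results.
\begin{enumerate}[(F1)]
\item For every $\delta>0$, it is NP-hard to distinguish $n$-vertex graphs with $\alpha\ge n/4$ from those with $\alpha\le\delta n$. This is a consequence of the 2-to-2 Games Theorem, and holds with any constant below $1-1/\sqrt2$ in place of $1/4$~\cite{KMS17,DKKMS18,KMS23}.
\item Let $H$ be a regular graph whose non-trivial normalized eigenvalues have absolute value at most $\delta$, and let $I$ contain a fraction $\mu$ of its vertices. The fraction of $t$-step walks that stay in $I$ is at most $(\mu+\delta)^t$. If $\mu>6\delta$, it is at least $\mu(\mu-2\delta)^t$. See~\cite{AFWZ95} and~\cite[Section~3]{HLW06}.
\end{enumerate}
The next lemma is a standard application of the derandomized graph product of Alon et al.~\cite{AFWZ95}.

\begin{lemma}\label{lem:is}
For every $\varepsilon\in(0,1)$, it is NP-hard to distinguish $n$-vertex graphs with $\alpha\ge n/(\log n)^\varepsilon$ from those with $\alpha\le n/\log n$.
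\end{lemma}
\begin{proof}
Fix $\delta\le1/32$ so small that $\varepsilon'=3/\log(1/(2\delta))<\varepsilon$. Let $G_0$ be an instance of (F1) with $n_0$ vertices. By taking disjoint copies, we may assume that $n_0$ is a large square. A constant power of the Margulis expander~\cite[Section~8]{HLW06} then gives a graph $H$ as in (F2) on the vertices of $G_0$, with constant degree $\Delta$.

Let $t$ be minimal with $(2\delta)^t\le1/(2\log n_0)$. The vertices of $G$ are the $t$-step walks in $H$. Two walks are adjacent if the union of their vertex sets is not independent in $G_0$. Then $n=n_0\Delta^t=n_0(\log n_0)^{O(1)}\le n_0^2$. The walks that stay in an independent set of $G_0$ are independent in $G$. Conversely, the walks in an independent set of $G$ of size at least two all stay in one independent set of $G_0$.

If $\alpha(G_0)\le\delta n_0$, then (F2) gives $\alpha(G)\le\max\{1,(2\delta)^tn\}\le n/\log n$. If $\alpha(G_0)\ge n_0/4$, then (F2) gives $\alpha(G)\ge n/(4\cdot8^t)$. By the choice of $t$, we have $4\cdot8^t\le32(2\log n_0)^{\varepsilon'}\le(\log n)^\varepsilon$ for large $n_0$.
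\end{proof}

\begin{theorem}\label{thm:unit}
Let $\varepsilon\in(0,1)$. For highway games with unit demands, even if one edge belongs to every trip, it is NP-hard
\begin{enumerate}[(i)]
\item to approximate $\OPT$ within $(\log(m\bar k))^{1-\varepsilon}$, and
\item to distinguish $PoP\le8$ from $PoP\ge(\log(m\bar k))^{1-\varepsilon}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $G$ from Lemma~\ref{lem:is}, applied with $\varepsilon/2$. Compose it with the market of Lemma~\ref{lem:dyadic} for $h=\lceil\log n\rceil$, so that $L\le2n$. Remove the guards by Lemma~\ref{lem:guard}, where $D=1+nhL^2$, and replace every follower of demand $d$ by $d$ followers of unit demand. The game has size polynomial in $n$, and $\log(m\bar k)=\Theta(\log n)$. Every trip contains the edge $e^*$ from $U_n$ to $V_1$. By Lemma~\ref{lem:comp}, the two cases of Lemma~\ref{lem:is} give
\[
\OPT\ge(\log n)^{1-\varepsilon/2}\,nL^2
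\qquad\text{and}\qquad
\OPT\le\frac{n}{\log n}\,hL^2+6nL^2\le8nL^2,
\]
respectively. This proves (i).

Under non-negative prices the potential is feasible and every copy is centered, so $\OPT_+\le6nL^2$. Price $2$ on $e^*$ and $0$ elsewhere earns $nL^2$ from the followers with reservation value $2$ alone, so $\OPT_+\ge nL^2$. This proves (ii).
\end{proof}

In \emph{graph pricing}, each customer wants two items and buys them if the sum of their prices is within her budget. Elbassioni et al.~\cite{ERRS09} observed that highway games with a common edge are instances of this problem: give a node $u$ before that edge the price $-x(u)$, and a node $v$ after it the price $x(v)$. We obtain the following answer to the question of Balcan and Blum.

\begin{corollary}
For every $\varepsilon>0$, graph pricing with loss leaders in the discount model, with $N$ items and $N^{O(1)}$ customers, is NP-hard to approximate within $(\log N)^{1-\varepsilon}$, even on bipartite graphs. A single price gives an $O(\log N)$-approximation on such instances.
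\end{corollary}

\begin{remark}
Reservation values of exactly zero are not essential. Let $M$ be the total demand of the followers that replace the guards. Multiply all reservation values by $M$, and then raise those that are zero to $1$. The new optimum lies between $M\cdot\OPT$ and $M\cdot(\OPT+1)$.
\end{remark}

\subsection{The lower bounds for arbitrary demands}

With large demands, a market of polynomial size can have a polynomial ratio $\Sigma/\sigma$. The \emph{grid market} of order $h$ is defined as follows. The block $U$ consists of $h$ chains $u_{i,1},\dots,u_{i,h}$, one for each $i\in[h]$. The block $V$ consists of $h$ chains $v_{j,1},\dots,v_{j,h}$, one for each $j\in[h]$. Consecutive nodes of a chain are joined by a guard. For $i,j\in[h]$, follower $(i,j)$ has trip $(u_{i,j},v_{j,i})$, and her reservation value and demand are
\[
R_{ij}=2^{h+j-i},\qquad d_{ij}=2^{h+i-j}.
\]
Each follower has surplus $W=4^h$. Since $R_{ij}\le W$, the potential
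\[
x^\circ(u_{i,j})=(i+j)W,\qquad x^\circ(v_{j,i})=(i+j)W+R_{ij}
\]
is feasible, and it earns the total surplus $h^2W$.

\begin{lemma}\label{lem:grid}
Let $x$ be feasible, let $I,J\subseteq[h]$, and suppose that $x(u_{i,h})\le z$ for all $i\in I$ and $x(v_{j,1})\ge z$ for all $j\in J$. Then the followers in $I\times J$ pay at most $4hW$ in total. In particular, the grid market is an $(h^2W,4hW)$-market.
\end{lemma}
\begin{proof}
The fare of $(i,j)\in I\times J$ is the sum of the non-negative numbers $a_{ij}=z-x(u_{i,j})$ and $b_{ij}=x(v_{j,i})-z$. If she travels, both are at most $R_{ij}$.

Fix $j\in J$, and let $i^*$ be the largest $i\in I$ for which $(i,j)$ travels, if there is one. For $i\le i^*$, feasibility gives $b_{ij}\le b_{i^*j}\le R_{i^*j}$. So the terms $d_{ij}b_{ij}$ of the travelers with this $j$ add up to at most $W\sum_{i\le i^*}2^{i-i^*}\le2W$.

Fix $i\in I$, and let $j^*$ be the smallest $j\in J$ for which $(i,j)$ travels, if there is one. For $j\ge j^*$ we have $a_{ij}\le a_{ij^*}\le R_{ij^*}$. So the terms $d_{ij}a_{ij}$ of the travelers with this $i$ add up to at most $W\sum_{j\ge j^*}2^{j^*-j}\le2W$. Summing over $i$ and $j$ proves the lemma.
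\end{proof}

We again use two published results. For a bipartite graph $B$, let $\beta(B)$ be the largest $t$ such that $B$ contains $K_{t,t}$.
\begin{enumerate}
\item[(F3)] For every $\delta\in(0,1/2)$, it is NP-hard to distinguish $n$-vertex graphs with $\alpha\ge n^{1-\delta}$ from those with $\alpha\le n^\delta$~\cite{Ha99,Zu07}.
\item[(F4)] Assume SSEH and $\mathrm{NP}\not\subseteq\mathrm{BPP}$. For every $\delta\in(0,1/2)$, no polynomial-time algorithm distinguishes bipartite graphs with $h$ vertices per side and $\beta\ge h^{1-\delta}$ from those with $\beta\le h^\delta$. This is the gap version of Manurangsi's theorem on balanced bicliques~\cite{Ma18}, and it is our only use of SSEH.
\end{enumerate}

\begin{theorem}\label{thm:demand}
Let $\varepsilon>0$. For highway games with arbitrary demands, it is NP-hard to approximate $\OPT$ within $m^{1/3-\varepsilon}$. If SSEH holds and $\mathrm{NP}\not\subseteq\mathrm{BPP}$, then no polynomial-time algorithm approximates $\OPT$ within $m^{1/2-\varepsilon}$.
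\end{theorem}
\begin{proof}
All numbers below, including the demand $D$ of Lemma~\ref{lem:guard}, have $O(h)$ bits. Both reductions therefore run in polynomial time.

For the first statement, compose a graph from (F3) with the grid market of order $h=n$. Then $m=2n^3-1$. By Lemmas~\ref{lem:comp} and~\ref{lem:grid}, either $\OPT\ge n^{3-\delta}W$ or $\OPT\le5n^{2+\delta}W$. The ratio $n^{1-2\delta}/5$ exceeds $m^{1/3-\varepsilon}$ for small $\delta$ and large $n$.

For the second statement, let $B\subseteq[h]\times[h]$ be a bipartite graph and let $\beta=\beta(B)$. Take a single grid market of order $h$, and add the guard $(u_{i,h},v_{j,1})$ for every $(i,j)\notin B$. We claim that
\begin{equation}\label{eq:biclique}
\beta^2W\le\OPT\le(2\beta+4)hW .
\end{equation}

Let $I\times J\subseteq B$ with $|I|=|J|=\beta$. Use $x^\circ$ on the chains of $U$ indexed by $I$ and on the chains of $V$ indexed by $J$. Use $\min x^\circ$ on the rest of $U$ and $\max x^\circ$ on the rest of $V$. Every new guard has $i\notin I$ or $j\notin J$, so this potential is feasible. The followers in $I\times J$ pay $W$ each, and no fare is negative. This gives the lower bound.

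The upper bound is trivial if $\beta=h$, so let $\beta<h$ and let $x$ be feasible. Let $z$ be the $(\beta+1)$-th smallest of the numbers $x(v_{j,1})$, counted with multiplicity, and put
\[
I=\{i:x(u_{i,h})\le z\},\qquad J=\{j:x(v_{j,1})\ge z\}.
\]
At most $\beta$ indices lie outside $J$. At least $\beta+1$ indices $j$ satisfy $x(v_{j,1})\le z$, and by feasibility every $i\notin I$ is adjacent in $B$ to all of them. So at most $\beta$ indices lie outside $I$ as well. Hence there are at most $2\beta h$ followers outside $I\times J$, and each pays at most $W$. Lemma~\ref{lem:grid} bounds the rest, which proves~\eqref{eq:biclique}.

For the graphs in (F4), either $\OPT\ge h^{2-2\delta}W$ or $\OPT\le6h^{1+\delta}W$. Since $m=2h^2-1$, the ratio $h^{1-3\delta}/6$ exceeds $m^{1/2-\varepsilon}$ for small $\delta$ and large $h$.
\end{proof}

\section{All Immune Structures for a Single Follower}

We return to general Stackelberg pricing games, with one follower of unit demand. Following~\cite{CS19}, a set system $(E,\cS)$ is \emph{immune to the negative price paradox} if $\OPT=\OPT_+$ for all $c\in\RR^E$, $E_p\subseteq E$ and $R\ge0$. We do not need to assume that $\cS$ is a clutter.

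Let $\chi_S$ be the incidence vector of $S$, and let $P=\operatorname{conv}\{\chi_S:S\in\cS\}$. A \emph{Braess triangle} is a face of $P$ with exactly three vertices $\chi_A,\chi_B,\chi_C$ for which there are resources
\begin{equation}\label{eq:braess}
e_0\in A\setminus(B\cup C),\qquad e_1\in(A\cap B)\setminus C,\qquad e_2\in(A\cap C)\setminus B .
\end{equation}
Condition~\eqref{eq:braess} says that $A\setminus B$ and $A\setminus C$ are neither disjoint nor nested. Cristi and Schr\"oder's necessary condition for the paradox is that some three sets satisfy~\eqref{eq:braess}. Their sufficient condition asks in addition that $A\cup B\cup C$ contain no further set of $\cS$, which is one way for the three sets to form a face.

\begin{theorem}\label{thm:immune}
A set system is immune to the negative price paradox if and only if its polytope has no Braess triangle.
\end{theorem}

The main step is a lemma that passes from two-dimensional faces to all faces. Call a set $Q$ of non-negative vectors \emph{layered} if for every $z\in Q$ and $\tau>0$ it contains the incidence vector of the \emph{level set} $\{e:z_e\ge\tau\}$.

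Fix $A\in\cS$ and $T\subseteq A$. Let $\mathcal C$ be the cone generated by the vectors $\chi_A-\chi_S$, $S\in\cS$. Since $\chi_A$ is a vertex of $P$, this cone is pointed, and its faces correspond to the faces of $P$ of the same dimension that contain $\chi_A$. Let $\rho\colon\RR^E\to\RR^T$ be the restriction to $T$, so that $\rho(\chi_A-\chi_S)=\chi_{T\setminus S}$.

\begin{lemma}\label{lem:layer}
If $P$ has no Braess triangle, then $\rho(F)$ is layered for every face $F$ of $\mathcal C$.
\end{lemma}
\begin{proof}
We use induction on $\dim F$. The cases $\dim F\le1$ are clear.

Let $\dim F=2$. Then $F$ is generated by $\chi_A-\chi_B$ and $\chi_A-\chi_C$, where $\chi_B$ and $\chi_C$ are the neighbors of $\chi_A$ in a two-dimensional face of $P$. This face projects injectively onto some two coordinates, so it is a triangle or a parallelogram. In a parallelogram, $\chi_B+\chi_C-\chi_A$ is a vertex, so $A\setminus B$ and $A\setminus C$ are disjoint. In a triangle, they are disjoint or nested by assumption. The same then holds for $T\setminus B$ and $T\setminus C$. The cone generated by the incidence vectors of two disjoint or nested sets is layered.

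Let $\dim F\ge3$. Suppose first that $\rho$ vanishes on a non-zero vector in the span of $F$. As $F$ contains no line, every point of $F$ can be moved parallel to this vector into a proper face. So $\rho(F)$ is the union of the images of the proper faces, and it is layered by induction.

Otherwise $Q=\rho(F)$ is a pointed cone of dimension at least $3$, and its facets are layered by induction. Let $\mathcal L$ be its span. We show that $\mathcal L$ is closed under coordinatewise products. If $z$ lies in a facet of $Q$, then its coordinatewise square $z^2$ is a linear combination of the incidence vectors of its level sets, so $z^2\in\mathcal L$. Let $f$ be a linear functional that vanishes on $\mathcal L$. The quadratic form $z\mapsto f(z^2)$ on $\mathcal L$ vanishes on every facet of $Q$, and hence on at least three distinct hyperplanes of $\mathcal L$. A non-zero quadratic form has at most two linear factors, so this form is zero. Thus $z^2\in\mathcal L$ for all $z\in\mathcal L$, and the identity $2zz'=(z+z')^2-z^2-z'^2$ gives closure under products.

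Now take $z\in Q$ and $\tau>0$, and let $\chi$ be the incidence vector of $\{e:z_e\ge\tau\}$. By interpolation, $\chi$ is a polynomial in $z$ without constant term, so $\chi\in\mathcal L$. Suppose that $\chi\notin Q$. Then the segment from $z$ to $\chi$ leaves $Q$ at a point $z'=(1-\lambda)z+\lambda\chi$ of a facet, with $0\le\lambda<1$. But $\chi$ is the incidence vector of the level set of $z'$ at $(1-\lambda)\tau+\lambda$. So $\chi$ belongs to that facet, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:immune}]
First, assume that $P$ has no Braess triangle. For $A\in\cS$, let $T=A\cap E_p$ and $\cS_T=\{S\in\cS:S\cap E_p\subseteq T\}$. Say that $q\in\RR^T$ \emph{supports} $A$ if
\begin{equation}\label{eq:support}
c(A)+q(T)\le R\qquad\text{and}\qquad q(T\setminus S)\le c(S)-c(A)\quad\text{for all }S\in\cS_T .
\end{equation}
That is, $A$ is affordable and cheapest in $\cS_T$. If the follower buys $A$ at prices $p$, then the restriction of $p$ to $T$ supports $A$. As $\OPT_+\ge0$, it suffices to prove that $\OPT_+\ge q(T)$ whenever $q$ supports $A$ and $q(T)>0$. We use induction on $|T|$.

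Among the vectors that support $A$ and have the given sum, let $q$ have minimum Euclidean norm. If $q\ge0$, extend it by very large prices on $E_p\setminus T$. Then $A$ is a cheapest set, and the leader earns at least $q(T)$. This covers the case $|T|=1$.

Suppose that $q$ has a negative entry. Call $S\in\cS_T$ \emph{tight} if its inequality in~\eqref{eq:support} holds with equality. The tight sets are exactly the cheapest sets under the extended prices. So they form a face of $P$ that contains $\chi_A$. Let $F$ be the corresponding face of $\mathcal C$. The optimality conditions for the minimum norm give $\lambda\in\RR$ and $\mu_S\ge0$ such that
\[
z:=\lambda\chi_T-q=\sum_{S\text{ tight}}\mu_S\,\chi_{T\setminus S}\ \in\ \rho(F).
\]
The vector $q$ has a negative entry and a positive sum, so it is not constant. Hence the maximum of $z$ is positive. It is attained exactly on the set $N$ of minimizers of $q$, where $q$ is negative. By Lemma~\ref{lem:layer}, $\chi_N$ is a non-negative combination of the vectors $\chi_{T\setminus S}$ with $S$ tight. So some tight $S$ satisfies $\emptyset\ne T\setminus S\subseteq N$. The restriction of $q$ to $S\cap T$ supports $S$, has fewer coordinates, and has a larger sum. The induction hypothesis gives $\OPT_+\ge q(S\cap T)>q(T)$.

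Second, assume that $A,B,C$ form a Braess triangle, with $e_0,e_1,e_2$ as in~\eqref{eq:braess}. Since they form a face, there are $w\in\RR^E$ and $\omega\in\RR$ with $w(A)=w(B)=w(C)=\omega$ and $w(S)\ge\omega+2$ for all other $S\in\cS$. Define
\[
R=\max\{0,\omega+1\},\qquad M=R-\omega,\qquad E_p=\{e_0,e_1,e_2\},\qquad c=w-M\chi_{\{e_1,e_2\}} .
\]
At the prices $(-1,M+1,M+1)$, the sets $A,B,C$ cost $\omega+1\le R$, and no set is cheaper. Selling $A$ shows that $\OPT\ge2M+1$.

Now let $p\ge0$, and suppose that the follower buys $S$. If $S$ contains at most one of $e_1,e_2$, then $\pi(p)\le R-c(S)\le R-\omega+M=2M$. If $S$ contains both, then it costs at least $\omega-2M+\pi(p)$. Comparing with $B$ and $C$ gives $\pi(p)\le M+p_{e_1}$ and $\pi(p)\le M+p_{e_2}$. Adding these and using $p_{e_1}+p_{e_2}\le\pi(p)$ gives $\pi(p)\le2M$ again. Hence $\OPT_+\le2M<\OPT$.
\end{proof}

Whether three given vertices form a face is decided by a linear program. This yields the following.

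\begin{corollary}
Immunity of an explicitly listed set system can be decided in polynomial time.
\end{corollary}

\begin{example}
Adjacent vertices of a matroid base polytope differ by a single exchange~\cite{Sc03}. So in every triangular face the sets $A\setminus B$ and $A\setminus C$ are singletons, and Theorem~\ref{thm:immune} recovers the single-follower case of the matroid theorem of~\cite{CS19}. In the uniform matroid of rank $3$ on $\{e_0,e_1,e_2,f,g\}$, the bases $\{e_0,e_1,e_2\}$, $\{e_1,f,g\}$ and $\{e_2,f,g\}$ satisfy~\eqref{eq:braess}. The requirement that the three sets form a face therefore cannot be dropped.
\end{example}

\begin{remark}
As in the general model of~\cite{CS19}, fixed costs may be negative, and the second half of the proof uses this. If all sets in $\cS$ have the same size, one can add a constant to every fixed cost and adjust $R$. In that case the characterization also holds for non-negative fixed costs.
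\end{remark}

\section{Discussion}

Allowing negative prices changes the complexity of pricing a path completely. With unit demands, a problem with an approximation scheme becomes one in which no efficient algorithm does substantially better than a single price, unless $\mathrm{P}=\mathrm{NP}$. With arbitrary demands, part of the gain can be recovered: non-negative prices may lose a factor linear in $m$, while an efficient algorithm loses only $O(\sqrt m\log m)$.

Some gaps remain. For unit demands, we have not shown that the $\varepsilon$ in the exponent can be removed. For arbitrary demands, the exponent $1/2$ is shown to be optimal only under SSEH. By~\eqref{eq:biclique}, NP-hardness of the gap problem in (F4) would remove this assumption. Our reductions need followers who can be paid to travel, so they give no bound for the coupon model. Finally, Theorem~\ref{thm:immune} determines when the price of positivity is always $1$. It would be interesting to know whether the faces of the polytope also determine when it is bounded by a constant.

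\begin{thebibliography}{99}
\small
\bibitem{AFWZ95} N.~Alon, U.~Feige, A.~Wigderson, D.~Zuckerman. Derandomized graph products. \emph{Computational Complexity} 5, 1995.
\bibitem{BB07} M.-F.~Balcan, A.~Blum. Approximation algorithms and online mechanisms for item pricing. \emph{Theory of Computing} 3, 2007. Conference version in EC 2006.
\bibitem{BBCH07} M.-F.~Balcan, A.~Blum, T-H.~H.~Chan, M.~Hajiaghayi. A theory of loss-leaders: making money by pricing below cost. WINE 2007.
\bibitem{BBM08} M.-F.~Balcan, A.~Blum, Y.~Mansour. Item pricing for revenue maximization. EC 2008.
\bibitem{BCKLN10} P.~Briest, P.~Chalermsook, S.~Khanna, B.~Laekhanukit, D.~Nanongkai. Improved hardness of approximation for Stackelberg shortest-path pricing. WINE 2010.
\bibitem{BHK12} P.~Briest, M.~Hoefer, P.~Krysta. Stackelberg network pricing games. \emph{Algorithmica} 62, 2012.
\bibitem{BK07} P.~Briest, P.~Krysta. Buying cheap is expensive: hardness of non-parametric multi-product pricing. SODA 2007.
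\bibitem{CCKK12} P.~Chalermsook, J.~Chuzhoy, S.~Kannan, S.~Khanna. Improved hardness results for profit maximization pricing problems with unlimited supply. APPROX 2012.
\bibitem{CS19} A.~Cristi, M.~Schr\"oder. Negative prices in network pricing games. arXiv:1904.08884, 2019.
\bibitem{DKKMS18} I.~Dinur, S.~Khot, G.~Kindler, D.~Minzer, M.~Safra. Towards a proof of the 2-to-1 games conjecture? STOC 2018.
\bibitem{ERRS09} K.~Elbassioni, R.~Raman, S.~Ray, R.~Sitters. On profit-maximizing pricing for the highway and tollbooth problems. arXiv:0901.1140, 2009.
\bibitem{ES35} P.~Erd\H{o}s, G.~Szekeres. A combinatorial problem in geometry. \emph{Compositio Mathematica} 2, 1935.
\bibitem{GR16} F.~Grandoni, T.~Rothvo\ss. Pricing on paths: a PTAS for the highway problem. \emph{SIAM Journal on Computing} 45, 2016.
\bibitem{GHKKKM05} V.~Guruswami, J.~Hartline, A.~Karlin, D.~Kempe, C.~Kenyon, F.~McSherry. On profit-maximizing envy-free pricing. SODA 2005.
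\bibitem{Ha99} J.~H{\aa}stad. Clique is hard to approximate within $n^{1-\varepsilon}$. \emph{Acta Mathematica} 182, 1999.
\bibitem{HLW06} S.~Hoory, N.~Linial, A.~Wigderson. Expander graphs and their applications. \emph{Bulletin of the AMS} 43, 2006.
\bibitem{Is03} H.~Ishikawa. Exact optimization for Markov random fields with convex priors. \emph{IEEE Transactions on Pattern Analysis and Machine Intelligence} 25, 2003.
\bibitem{Jo11} G.~Joret. Stackelberg network pricing is hard to approximate. \emph{Networks} 57, 2011.
\bibitem{KMS17} S.~Khot, D.~Minzer, M.~Safra. On independent sets, 2-to-2 games, and Grassmann graphs. STOC 2017.
\bibitem{KMS23} S.~Khot, D.~Minzer, M.~Safra. Pseudorandom sets in Grassmann graph have near-perfect expansion. \emph{Annals of Mathematics} 198, 2023.
\bibitem{LMS98} M.~Labb\'e, P.~Marcotte, G.~Savard. A bilevel model of taxation and its application to optimal highway pricing. \emph{Management Science} 44, 1998.
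\bibitem{Ma18} P.~Manurangsi. Inapproximability of maximum biclique problems, minimum $k$-cut and densest at-least-$k$-subgraph from the Small Set Expansion Hypothesis. \emph{Algorithms} 11, 2018. arXiv:1705.03581.
\bibitem{Pi76} J.-C.~Picard. Maximal closure of a graph and applications to combinatorial problems. \emph{Management Science} 22, 1976.
\bibitem{PW12} P.~Popat, Y.~Wu. On the hardness of pricing loss-leaders. SODA 2012.
\bibitem{RS10} P.~Raghavendra, D.~Steurer. Graph expansion and the Unique Games Conjecture. STOC 2010.
\bibitem{RSM05} S.~Roch, G.~Savard, P.~Marcotte. An approximation algorithm for Stackelberg network pricing. \emph{Networks} 46, 2005.
\bibitem{Sc03} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
\bibitem{Wu11} Y.~Wu. Pricing loss leaders can be hard. ICS 2011.
\bibitem{Zu07} D.~Zuckerman. Linear degree extractors and the inapproximability of Max Clique and Chromatic Number. \emph{Theory of Computing} 3, 2007.
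\end{thebibliography}

\end{document}
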